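\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{A Dichotomy for $k$-means Clustering\\ with Arbitrarily Many Missing Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data point with missing entries is an axis-parallel affine subspace of $\mathbb{R}^d$. The known approximation schemes for $k$-means clustering of such points take time exponential in the number of entries that a point may miss. We allow this number to be arbitrary and ask which patterns of missing entries can be handled for fixed $k$. If a hereditary class of patterns is closed under merging two records, then it either contains every pattern or admits a randomized PTAS, for both $k$-means and $k$-median. If it is closed only under merging overlapping records, then it either contains every pattern or admits a quasi-polynomial time approximation scheme for $k$-means. The second scheme works for any pattern given with a decomposition of bounded mim-width. For such inputs we also prove that no polynomial time algorithm achieves even the ratio $n^{o(1)}$, unless $\mathrm{FPT}=\mathrm{W}[1]$.
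\end{abstract}

\section{Introduction}

In $k$-means clustering we are given $n$ points in $\mathbb{R}^d$ and look for $k$ centers minimizing the total squared distance from the points to their nearest centers. In $k$-median clustering the distances are not squared. Real records are often incomplete, and Gao, Langberg, and Schulman~\cite{GLS08} suggested viewing such a record as the affine subspace of all its completions. Equivalently, its distance to a center is measured only on the coordinates that the record observes.

Without further assumptions nothing can be approximated in this model. Take a point for each vertex of a graph and a coordinate for each edge, observed only by the two ends of the edge, with values $0$ and $1$. The optimum is zero exactly when the graph is $k$-colorable (compare~\cite{LS13}). Eiben, Fomin, Golovach, Lochet, Panolan, and Simonov~\cite{EFG21} avoided this obstacle by assuming that every point is a \emph{$\Delta$-point}, that is, misses at most $\Delta$ entries. They obtained a $(1+\epsilon)$-approximation for $k$-means in time $2^{\mathrm{poly}(k\Delta/\epsilon)}n^2d$.

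However, much incomplete data has $\Delta$ comparable to $d$. A patient who drops out of a study misses all later measurements~\cite{LR19}, and a sequencing read observes only an interval of a genome. We show that such data can still be clustered almost optimally, because of the arrangement of its missing entries. No assumption is made about the observed values.

The \emph{mask} of an instance is the $n\times d$ matrix with $1$ at the observed entries and $0$ elsewhere. A class of masks is \emph{hereditary} if it is closed under permuting and deleting rows and columns and under duplicating rows. It is \emph{proper} if it omits at least one matrix. It is \emph{closed under merging} if appending the entrywise OR of two rows never leaves the class, and \emph{closed under overlap merging} if this holds whenever the two rows have a $1$ in a common column. The masks of $\Delta$-points and the masks produced by dropout are closed under merging. Interval masks are closed under overlap merging. Our main result is the following.

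\begin{theorem}\label{th:main}
Fix $k$ and a proper hereditary class $\mathcal{C}$, and consider instances with masks in $\mathcal{C}$.
\begin{itemize}
\item[(i)] If $\mathcal{C}$ is closed under merging, then $k$-means and $k$-median admit a randomized polynomial time approximation scheme.
\item[(ii)] If $\mathcal{C}$ is closed under overlap merging, then $k$-means admits a deterministic quasi-polynomial time approximation scheme.
\end{itemize}
\end{theorem}

This is a dichotomy: the only class that is not proper contains the coloring instances above, so there every finite ratio is NP-hard to achieve for $k\ge3$.

Theorem~\ref{th:main} follows from two algorithms that need no closure assumptions. The \emph{breadth} of a mask is the order of its largest identity submatrix, up to permuting rows and columns. In other words, it is the size of a largest induced matching between points and coordinates.

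\begin{theorem}\label{th:ptas}
Given $\epsilon\in(0,1/2]$, an integer $w$, and an instance of breadth at most $w$, a $(1+\epsilon)$-approximate solution can be found with probability at least $1/2$ in time $n^{\Oh(\frac{kw}{\epsilon}\log\frac{k}{\epsilon})}d$ for $k$-means, and in time $n^{\Oh(\frac{kw}{\epsilon^2}\log\frac{k}{\epsilon})}d$ for $k$-median.
\end{theorem}

Dropout has breadth $1$. Sets of $\Delta$-points have breadth at most $\Delta+1$, so the theorem includes the PTAS for $k$-median of $\Delta$-points asked for in~\cite{EFG21}. If each record consists of $s$ time series, each with its own dropout time and up to $\Delta$ earlier gaps, then $w\le s(\Delta+1)$. If entries are observed independently with probability $p$, then an identity of order $t$ appears with probability at most $(nd)^t(1-p)^{t(t-1)}$. Thus $w=\Oh(p^{-1}\log(nd))$ with high probability, and for constant $p$ the time is quasi-polynomial, even if an adversary chooses the values after seeing the mask.

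Interval masks can have unbounded breadth. For the second algorithm it suffices that the points and coordinates can be split recursively along cuts of small breadth. We call this a \emph{decomposition} of small \emph{width} (Definition~\ref{def:width}). Up to a factor of two, the width is the mim-width of Vatshelle~\cite{Vat12}, so it is also bounded for masks of bounded treewidth or clique-width.

\begin{theorem}\label{th:qptas}
Given $\epsilon\in(0,1/2]$ and an instance of $k$-means with a decomposition of width $w$, a $(1+\epsilon)$-approximate solution can be found deterministically in time $2^{\Oh(kw\epsilon^{-2}\log^5(n+d))}$.
\end{theorem}

For $k$-means of $\Delta$-points these algorithms are slower than that of~\cite{EFG21}. In their full generality, however, neither running time can be improved in kind. We write ETH for the Exponential Time Hypothesis.

\begin{theorem}\label{th:lower}
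\leavevmode
\begin{itemize}
\item[(a)] Deciding whether an instance of breadth at most $15$ has optimum zero is $\mathrm{W}[1]$-hard with parameter $k$. Under ETH it cannot be done in time $f(k)(nd)^{o(k)}$ for any computable $f$.
\item[(b)] Consider $3$-means on instances given with a decomposition of width at most $12$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no polynomial time algorithm has ratio $n^{1/\varphi(n)}$ for a computable, nondecreasing, and unbounded $\varphi$. Under ETH no constant ratio is possible in time $2^{\Oh(\log^{\beta}(n+d))}$ for any $\beta<3/2$.
\end{itemize}
\end{theorem}

So on bounded width every ratio $1+\epsilon$ is achievable in quasi-polynomial time, while no constant ratio is achievable in polynomial time. The same reductions rule out randomized algorithms under the randomized versions of the two hypotheses.

\subsection{Related Work}

For complete data, Kumar, Sabharwal, and Sen~\cite{KSS10} gave approximation schemes with running time $f(k,\epsilon)nd$. Lee and Schulman~\cite{LS13} gave a scheme for $k$-center of $\Delta$-points, and Marom and Feldman~\cite{MF19} gave one for $k$-means of lines. The dependence on $n$ in the scheme of Eiben et al.~\cite{EFG21} was made linear by Cho and Oh~\cite{CO21}, and near-linear by Braverman, Jiang, Krauthgamer, and Wu~\cite{BJKW21}, who constructed coresets. All these schemes for $\Delta$-points are exponential in $\Delta$.

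At the opposite extreme, Ganian, Hamm, Korchemna, Okrasa, and Simonov~\cite{GHK22} gave exact parameterized algorithms for $k$-means on sparse masks, using treewidth. Soheil, Simonov, and Friedrich~\cite{SSF25} studied binary $k$-center in a similar spirit. The closest result to ours with unbounded $\Delta$ and dense masks is due to Garg and M\"omke~\cite{GM18}. They consider two clusters, binary data and centers, and interval masks. They give a quasi-polynomial scheme, and polynomial schemes when the intervals share their left end or when no interval contains another. We allow real data, any fixed $k$, and much more general masks.

Several of our tools are borrowed. Estimating a mean from a few samples is due to Inaba, Katoh, and Imai~\cite{IKI94}. Restricting the sampling to far points comes from~\cite{KSS10}, and fixing centers on a few coordinates at a time comes from~\cite{EFG21}. Lemma~\ref{lem:peel} and its use in Lemma~\ref{lem:sample} follow the peeling argument of Varadarajan and Xiao~\cite{VX12}. The symmetry argument in Lemma~\ref{lem:complete} is that of the sampling lemma of G\"artner and Welzl~\cite{GW01}. We also use Weiszfeld's classical reweighting of distances, the balancing of decompositions~\cite{Bod88}, and the merge-and-reduce principle~\cite{HM04}.

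\subsection{Overview of the Algorithms}

For $\Delta$-points, one sample from a cluster determines its center on all but $\Delta$ coordinates, so $\Oh(k\Delta)$ sampling steps suffice~\cite{EFG21}. With dropout, a sample may reveal only a tiny part of the center. We therefore measure progress by points instead of coordinates. A point is pending if the center of its optimal cluster is still undefined on some coordinate that the point observes. When the breadth is bounded, a constant number of samples from the $m$ pending points halves $m$.

We do not know which points are pending, so we sample from the roughly $m/\epsilon$ points that are currently most expensive, and give up on the other pending points. Each of these is no more expensive than $m/\epsilon$ points that are already served. Different values of $m$ are charged to disjoint ranges of the sorted list of final costs. The total loss is thus an $\Oh(\epsilon)$ fraction, although there are $\Oh(\log n)$ rounds. Each round needs a constant number of guessed bits, which gives polynomial time.

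For bounded width we use dynamic programming. Across each cut, the points on one side are summarized, as seen by the coordinates on the other side, by a sample of polylogarithmic size. A summary chosen by the program need not describe any actual clustering. To prevent the program from profiting from this, we charge every merge of two summaries the largest amount by which the result underestimates their sum. The charges always bound the true cost from above, and for accurate summaries they telescope to almost the optimum.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. For a function $f$ on the points, $f_{(i)}$ is its $i$-th largest value. Running times count arithmetic operations and comparisons, including square roots for $k$-median.

\subsection{Points with Missing Coordinates}

An instance is a multiset $P$ of $n\ge2$ points of $(\mathbb{R}\cup\{?\})^d$. The \emph{domain} of $x$ is $\dom(x)=\{c\in[d]: x_c\neq{?}\}$, and $x$ \emph{observes} the coordinates of its domain. We may assume that all domains are nonempty. If $\dom(x)\subseteq\dom(u)$, let $\dist(x,u)^2=\sum_{c\in\dom(x)}(x_c-u_c)^2$. The \emph{cost} of centers $u_1,\dots,u_k\in\mathbb{R}^d$ is $\sum_{x\in P}\min_j\dist(x,u_j)^z$, where $z=2$ for $k$-means and $z=1$ for $k$-median.

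For the analysis we fix an optimal solution, with cost $\OPT$, clusters $P_1,\dots,P_k$, and centers $u^*_1,\dots,u^*_k$. We write $j(x)$ for the index with $x\in P_{j(x)}$.

\begin{lemma}[see~\cite{IKI94}]\label{lem:mean}
Let reals $a_i$ have positive weights $\omega_i$, total weight $\Omega$, and weighted mean $\mu$, and let $V=\sum_i\omega_i(a_i-\mu)^2$. Then $\sum_i\omega_i(a_i-y)^2=V+\Omega(y-\mu)^2$ for every $y$. If $y$ is the average of $s$ independent draws, each equal to $a_i$ with probability $\omega_i/\Omega$, then $\E[\Omega(y-\mu)^2]=V/s$.
\end{lemma}

\begin{proof}
Expand the square and use $\sum_i\omega_i(a_i-\mu)=0$. A single draw has mean $\mu$ and variance $V/\Omega$.
\end{proof}

\subsection{Breadth and Width}

For a multiset $Q$ of points and $C\subseteq[d]$, let $\br(Q,C)$ be the breadth of the mask restricted to $Q\times C$, and let $\br(Q)=\br(Q,[d])$. Repeating a point does not change the breadth.

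\begin{observation}\label{obs:sub}
The breadth of the entrywise OR of several matrices is at most the sum of their breadths. In particular, $\br(Q,C)$ is subadditive in $Q$ and in $C$. A matrix whose rows form a chain under inclusion has breadth at most $1$. A matrix with at most $\Delta$ zeros in each row has breadth at most $\Delta+1$.
\end{observation}

\begin{proof}
Each $1$ of an identity submatrix comes from one of the matrices, and each $0$ is a $0$ in all of them. The rows of an identity of order $t$ are pairwise incomparable and have $t-1$ zeros.
\end{proof}

The algorithms use breadth through the following lemma.

\begin{lemma}\label{lem:peel}
Let $\br(Q,C)\le w$ and let $t$ be a positive integer. Call $c\in C$ \emph{rare} if at most $t$ elements of $Q$ observe it. Then at most $tw$ elements of $Q$ observe a rare coordinate.
\end{lemma}

\begin{proof}
Let $Q_1\subseteq Q$ be minimal among the multisets that observe every coordinate of $C$ observed by $Q$. Each member of $Q_1$ observes a coordinate of $C$ that no other member does, so $|Q_1|\le w$. Define $Q_2$ in the same way for $Q-Q_1$, and continue up to $Q_t$. An element outside these multisets shares each of its coordinates in $C$ with a member of every $Q_i$, so none of these coordinates is rare.
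\end{proof}

\begin{definition}[\textbf{Decomposition}]\label{def:width}
A \emph{decomposition} is a tree whose internal nodes have degree three and whose leaves are the $n$ points and the $d$ coordinates. Each edge gives two opposite \emph{arcs}. For an arc $e$, let $P(e)$ be the points on the side of its tail and $C(e)$ the coordinates on the side of its head. The \emph{width} is $\max_e\br(P(e),C(e))$.
\end{definition}

A linear order of the points and coordinates gives a decomposition in which every edge cuts off a prefix or a single element. For example, suppose that each domain is an interval with at most $\Delta$ coordinates removed. Order the coordinates naturally and insert each point just before its first coordinate. Points of a suffix observe no coordinate of the prefix. In an identity between points of the prefix and coordinates of the suffix, the point observing the last coordinate has all the others among its gaps. So the width is at most $\Delta+1$.

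\section{Masks of Small Breadth}\label{sec:ptas}

In this section we prove Theorem~\ref{th:ptas}, for $z=1$ and $z=2$ together. Set
\[
K=2\lceil5/\epsilon\rceil,\qquad T=8kwK^{3-z},\qquad m_0=2^{\lceil\log n\rceil},\qquad R=8(\log m_0+1).
\]

\subsection{The Algorithm}

A \emph{run} maintains partial centers $u_1,\dots,u_k$, initially with all entries equal to ${?}$, and a \emph{scale} $m$, initially $m_0$. The current cost of a point is
\[
g(x)=\min\{\dist(x,u_j)^z:\dom(x)\subseteq\dom(u_j)\},\qquad\text{with }\min\emptyset=\infty.
\]
The following round is repeated until $m<1$ or $R$ rounds have been made.
\begin{enumerate}
\item Let $L$ consist of the $\min\{n,(K+1)m\}$ points with the largest $g(x)$, with ties broken by a fixed order.
\item Make $T$ independent draws. Each is blank with probability $1/2$, and is otherwise a uniformly random pair $(x,j)\in L\times[k]$. Let $S_j$ be the multiset of points drawn with label $j$.
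\item For all $j$ and $c$ such that $(u_j)_c={?}$ and at least $K$ elements of $S_j$ observe $c$, set $(u_j)_c$ to the average of their values at $c$.
\item With probability $1/2$, replace $m$ by $m/2$.
\end{enumerate}
At the end, the entries that are still undefined are set to $0$ and the centers are returned. An entry never changes once it is set. Hence $g(x)$ never increases, and it always bounds the cost of $x$ in the output.

\subsection{Guided Runs}

We compare a run with a process that knows the optimal solution. It uses weights $\omega(x)$ and $\omega_m(x)$ and probabilities $\pi_m(x)$. If $z=2$ or $\OPT=0$, all weights are $1$ and $\pi_m(x)=1/m$. Otherwise put
\[
\rho(x)=\dist(x,u^*_{j(x)})+\frac{\OPT}{Kn},\qquad \phi_m=\frac{\rho_{(\lceil m/4\rceil)}}{K},
\]
\[
\omega(x)=\frac1{\rho(x)},\qquad \omega_m(x)=\frac1{\max\{\rho(x),\phi_m\}},\qquad \pi_m(x)=\frac{\phi_m\,\omega_m(x)}{m}.
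\]
In both cases the following hold.
\begin{itemize}
\item[(W1)] $\pi_m(x)\le1/m$, and for fixed $m$ it is proportional to $\omega_m(x)$.
\item[(W2)] Fewer than $m/4$ points have $\pi_m(x)<1/(K^{2-z}m)$.
\item[(W3)] $\omega_{m'}(x)\le\omega_m(x)\le\omega(x)$ for $m'\le m$, and $\sum_x\omega(x)\dist(x,u^*_{j(x)})^2\le\OPT$.
\end{itemize}
For (W2) in the second case, note that such a point has $\rho(x)>K\phi_m=\rho_{(\lceil m/4\rceil)}$.

A \emph{guided run} also maintains a set $W$ of \emph{pending} points, initially $P$, and gives each point a \emph{price} $h(x)$ when it leaves $W$. It differs from a run as follows.
\begin{itemize}
\item After Step 1, each $x\in W-L$ is \emph{dismissed}: it leaves $W$ with price $g(x)$.
\item In Step 2, a draw is $(x,j(x))$ with probability $\pi_m(x)$ for each $x\in W$, and is otherwise blank.
\item After Step 3, each $x\in W$ with $\dom(x)\subseteq\dom(u_{j(x)})$ is \emph{settled}: it leaves $W$ with price $\dist(x,u_{j(x)})^z$.
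\item In Step 4, the scale is halved exactly when $|W|\le m/2$.
\end{itemize}
We always have $|W|\le m$. So the draws are well defined, and at most $m$ points leave $W$ in all the rounds of scale $m$ together. After $x$ has left $W$ we have $g(x)\le h(x)$. A guided run is \emph{complete} if it ends with $m<1$, in which case $W=\emptyset$.

\begin{lemma}\label{lem:complete}
A guided run is complete with probability at least $3/4$.
\end{lemma}

\begin{proof}
Condition on everything before Step 2 of some round. Call $x\in W$ \emph{uncovered} if it has a coordinate observed by fewer than $K$ elements of $S_{j(x)}$. All other pending points are settled in this round.

Imagine one more independent draw. It is an uncovered point with probability $\sum_{x\in W}\pi_m(x)\Pr[x\text{ is uncovered}]$. When this happens, the extra draw has a coordinate observed by at most $K$ of those among the $T+1$ draws that carry its label. By Lemma~\ref{lem:peel}, applied to each label, at most $kKw$ of the $T+1$ draws have this property. The draws are exchangeable, so
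\[
\sum_{x\in W}\pi_m(x)\Pr[x\text{ is uncovered}]\le\frac{kKw}{T+1}\le\frac1{8K^{2-z}}.
\]
Apart from the exceptions in (W2), the expected number of uncovered points is therefore at most $m/8$. With probability at least $1/2$ this number is at most $m/4$. Then at most $m/2$ points remain pending and the scale is halved.

Completion needs $\log m_0+1$ halvings. Without the limit on the number of rounds, they take at most $R/4$ rounds in expectation, and Markov's inequality finishes the proof.
\end{proof}

The next lemma bounds the loss from all the dismissals at once.

\begin{lemma}\label{lem:dismiss}
In a complete guided run, let $H$ be the total price of all points and $H_s$ that of the settled points. Then $H\le H_s/(1-2/K)$.
\end{lemma}

\begin{proof}
Suppose that $x$ is dismissed at scale $m$. Then $L\ne P$, so $|L|=(K+1)m$, and at least $Km$ points $y\in L$ left $W$ in earlier rounds. At this moment each of them satisfies $h(y)\ge g(y)\ge g(x)=h(x)$. By induction on the rounds all prices are finite, and moreover $h(x)\le h_{(Km)}$. Hence the points dismissed at scale $m$, if there are any, have total price at most
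\[
m\,h_{(Km)}\le\frac2K\sum_{Km/2<i\le Km}h_{(i)}.
\]
These ranges of $i$ are disjoint for different scales. Thus $H\le H_s+2H/K$.
\end{proof}

For a settled point $x$, let $m(x)$ be the scale at which it is settled.

\begin{lemma}\label{lem:settle}
With probability at least $1/2$, a guided run satisfies
\[
Z:=\sum_{x\text{ settled}}\omega_{m(x)}(x)\,\dist(x,u_{j(x)})^2\le(1+2/K)\OPT.
\]
\end{lemma}

\begin{proof}
Let $O_{jc}$ be the sum of $\omega(x)(x_c-(u_j^*)_c)^2$ over the points $x\in P_j$ that observe $c$. By (W3), $\sum_{j,c}O_{jc}\le\OPT$.

Suppose that $(u_j)_c$ is set in Step 3 of a round of scale $m$. Let $Q$ be the points of $P_j$ that observe $c$ and are pending at that moment. Lemma~\ref{lem:mean} gives
\[
Z_{jc}:=\sum_{x\in Q}\omega_m(x)\bigl(x_c-(u_j)_c\bigr)^2=V+Y_{jc},
\]
where $V$ is the minimum of this sum over all values of $(u_j)_c$, and $Y_{jc}\ge0$. By (W3), $V\le O_{jc}$. If the entry is never set in Step 3, put $Z_{jc}=Y_{jc}=0$.

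Fix a round. Condition on the earlier rounds and on the set of positions of the draws that have label $j$ and observe $c$. This determines whether $(u_j)_c$ is set in this round. If it is, there are at least $K$ such draws. By (W1) they are independent and distributed on $Q$ in proportion to $\omega_m$. So the conditional expectation of $Y_{jc}$ is at most $O_{jc}/K$, by Lemma~\ref{lem:mean}. Each entry is set in at most one round, hence $\E[\sum_{j,c}Y_{jc}]\le\OPT/K$. With probability at least $1/2$ we therefore have $\sum_{j,c}Z_{jc}\le(1+2/K)\OPT$.

Finally, let $x$ be settled and $c\in\dom(x)$. When $(u_{j(x)})_c$ was set, $x$ was pending and the scale was at least $m(x)$. By (W3), $Z\le\sum_{j,c}Z_{jc}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ptas}}

With probability at least $1/4$, a guided run is complete and satisfies the bound of Lemma~\ref{lem:settle}. We claim that then $H_s\le(1+6/K)\OPT$. If $z=2$ we have $H_s=Z$, and if $\OPT=0$ we have $H_s=Z=0$. In the remaining case apply $y\le(y^2/r+r)/2$ with $y=h(x)$ and $r=\max\{\rho(x),\phi_{m(x)}\}$. This gives
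\[
2H_s\le Z+\sum_{x\in P}\rho(x)+\sum_m m\,\phi_m.
\]
The scales $1$, $2$, and $4$ contribute at most $7\rho_{(1)}/K$ to the last sum. A scale $m\ge8$ contributes at most $\frac8K\sum_{m/8<i\le m/4}\rho_{(i)}$. Since $\sum_x\rho(x)=(1+1/K)\OPT$ and $K\ge8$,
\[
2H_s\le\Bigl(1+\frac2K+\Bigl(1+\frac8K\Bigr)\Bigl(1+\frac1K\Bigr)\Bigr)\OPT\le2\Bigl(1+\frac6K\Bigr)\OPT,
\]
as claimed. By Lemma~\ref{lem:dismiss}, the output costs at most $H\le\frac{K+6}{K-2}\OPT\le(1+\epsilon)\OPT$.

It remains to remove the guidance. In both processes the output is the same function of the sequence of draws and halving decisions. After any common history, a pair that a guided run can draw lies in $L\times[k]$. It has probability at most $1/m$ in the guided run and at least $1/(2k(K+1)m)$ in the ordinary run. A blank, and either halving decision, has probability $1/2$ in the ordinary run. So the probability of any sequence in an ordinary run is at least $2^{-R}(2k(K+1))^{-TR}$ times its probability in a guided run.

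An ordinary run therefore returns a $(1+\epsilon)$-approximation with probability at least $n^{-\Oh(T\log(kK))}$. We make $n^{\Oh(T\log(kK))}$ independent runs and keep the cheapest output. One run takes time $\mathrm{poly}(n,T)\cdot d$, and the theorem follows.\qed

\section{Masks of Small Width}\label{sec:qptas}

We now prove Theorem~\ref{th:qptas}. Here $z=2$ and $N=n+d$.

\subsection{Balancing and Sampling}

\begin{lemma}\label{lem:balance}
A decomposition of width $w$ can be turned in polynomial time into one of width at most $4w$ and diameter $\Oh(\log N)$.
\end{lemma}

\begin{proof}
A \emph{piece} is a connected subtree with at most four edges leaving it. Starting from the whole tree, split each piece with more than one node by deleting one of its edges, as follows. If at most three edges leave the piece, delete an edge with at most $3/4$ of the nodes of the piece on either side. If four edges leave it, delete an edge that separates them into two pairs; then three edges leave each part. Both kinds of edge exist because the maximum degree is three. The recursion has depth $\Oh(\log N)$.

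In the recursion tree, discard the pieces containing no original leaf and suppress the nodes of degree two. Each edge of the result separates the original leaves in some piece from the others. The others fall into at most four groups, each cut off by an edge of the original tree. Observation~\ref{obs:sub} bounds the width by $4w$.
\end{proof}

For a multiset $Q$ and a coordinate $c$, let $n_c$ be the number of points of $Q$ observing $c$, let $\mu_c$ be the mean of their values, and let $V_c$ be the sum of their squared deviations from $\mu_c$. For a weighted subset of $Q$, let $\tilde n_c$ and $\tilde\mu_c$ be the corresponding total weight and weighted mean. An empty mean is $0$.

\begin{lemma}\label{lem:sample}
Let $Q\subseteq P$, $\br(Q,C)\le w$, and $0<\eta\le1$. There is a subset of $Q$ of size $\Oh(w\eta^{-2}\log^2N)$, with weights in $[n]$, such that
\[
\frac{n_c}{1+\eta}\le\tilde n_c\le(1+\eta)n_c\quad\text{for all }c\in C,\qquad\sum_{c\in C}n_c(\tilde\mu_c-\mu_c)^2\le\eta^2\sum_{c\in C}V_c.
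\]
\end{lemma}

\begin{proof}
Ignore the coordinates with $n_c=0$ and the points observing nothing in $C$. Let $t(x)=\min\{n_c:c\in\dom(x)\cap C\}$. By Lemma~\ref{lem:peel}, the $i$-th smallest value of $t$ is at least $i/w$. Hence $\sum_x1/t(x)\le w(1+\ln n)$.

Let $\tau$ be a sufficiently large constant times $\eta^{-2}\log N$. Give $x$ the weight $a(x)=\max\{1,\lfloor t(x)/\tau\rfloor\}$ and select it, independently, with probability $1/a(x)\le2\tau/t(x)$. With probability at least $3/4$, at most $8\tau w(1+\ln n)$ points are selected.

The variable $\tilde n_c$ has mean $n_c$ and is a sum of independent terms, each of which is constant or lies in $[0,n_c/\tau]$. By the Chernoff bound, $\Pr[|\tilde n_c-n_c|>\eta n_c/2]\le2e^{-\Omega(\eta^2\tau)}\le1/(4d)$. So the first condition holds with probability at least $3/4$.

The variable $A_c=\tilde n_c(\tilde\mu_c-\mu_c)$ is the sum of $a(x)(x_c-\mu_c)$ over the selected points observing $c$. It has mean zero and variance $\sum_x(a(x)-1)(x_c-\mu_c)^2\le n_cV_c/\tau$. With probability at least $3/4$ we thus have $\sum_cA_c^2/n_c\le(4/\tau)\sum_cV_c$.

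Some outcome satisfies all three events. For it, $n_c(\tilde\mu_c-\mu_c)^2\le4A_c^2/n_c$, and the second condition follows from $16/\tau\le\eta^2$.
\end{proof}

\subsection{Summaries and Defects}

Apply Lemma~\ref{lem:balance}, and let $D=\Oh(\log N)$ be the new diameter. Set $\eta=\epsilon/(16D)$ and $\theta=1+\eta$.

An arc $e$ is \emph{internal} if its tail is an internal node. Its \emph{predecessors} $e_1$ and $e_2$ are the arcs entering the tail along the other two edges. Then $P(e)$ is the disjoint union of $P(e_1)$ and $P(e_2)$, and $C(e)\subseteq C(e_1)\cap C(e_2)$. Put $\gamma_e=1$ for an arc leaving a leaf and $\gamma_e=\theta^4\max\{\gamma_{e_1},\gamma_{e_2}\}$ for an internal arc, so that $\gamma_e\le\theta^{4D}$. For a coordinate $c$, the arcs with $c\in C(e)$ are those pointing towards $c$. Under the predecessor relation they form a binary tree, whose root is the arc $e(c)$ entering the leaf $c$.

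A \emph{summary} for $e$ consists of functions $q^e_{jc}(y)=a(y-b)^2$ with $a\ge0$, one for each $j\in[k]$ and $c\in C(e)$. Only the following summaries are allowed.
\begin{itemize}
\item If $e$ leaves a coordinate, all the functions are zero.
\item If $e$ leaves a point $x$, we choose a label $j$ for $x$ and put $q^e_{jc}(y)=(y-x_c)^2$ for $c\in\dom(x)$. All other functions are zero.
\item If $e$ is internal, we choose for each $j$ a subset of $P(e)$ with weights in $[n]$, of size at most the bound of Lemma~\ref{lem:sample} for breadth $4w$. We put $q^e_{jc}(y)=\gamma_e\,\tilde n_c\,(y-\tilde\mu_c)^2$, computed from this subset.
\end{itemize}
The \emph{defect} of a choice of summaries for all the arcs is
\[
\sum_{e\text{ internal}}\ \sum_{j\in[k]}\ \sum_{c\in C(e)}\ \sup_{y\in\mathbb{R}}\bigl(q^{e_1}_{jc}(y)+q^{e_2}_{jc}(y)-q^e_{jc}(y)\bigr).
\]
Each supremum lies in $[0,\infty]$, since $q^e_{jc}$ has a zero. It can be computed exactly, since its argument is a polynomial of degree at most two.

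\begin{lemma}\label{lem:sound}
From any choice of summaries one can compute centers whose cost is at most the defect.
\end{lemma}

\begin{proof}
Let $(u_j)_c$ be a zero of $q^{e(c)}_{jc}$. Fix $j$ and $c$, evaluate $q^{e_1}_{jc}+q^{e_2}_{jc}-q^e_{jc}$ at $(u_j)_c$, and sum over the internal arcs pointing towards $c$. The sum telescopes to $\sum_x(x_c-(u_j)_c)^2$, taken over the points with label $j$ that observe $c$. Now sum over $j$ and $c$.
\end{proof}

\begin{lemma}\label{lem:exists}
Some choice of summaries has defect at most $(1+\epsilon)\OPT$.
\end{lemma}

\begin{proof}
Give each point $x$ the label $j(x)$. For each internal arc $e$ and each $j$, use the subset that Lemma~\ref{lem:sample} provides for $Q=P(e)\cap P_j$ and $C=C(e)$. Summaries of arcs leaving leaves are exact, so they also satisfy the conditions of that lemma.

Fix $j$ and $c$ and drop them from the notation. For an arc $e$ pointing towards $c$, let $n_e,\mu_e,V_e,\tilde\mu_e$ be the quantities for $P(e)\cap P_j$ at $c$. Put $F_e(y)=n_e(y-\mu_e)^2$ and $\delta_e=n_e(\tilde\mu_e-\mu_e)^2$. The inequality $(a+b)^2\le\theta a^2+2b^2/\eta$ and the first condition of Lemma~\ref{lem:sample} give
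\begin{equation}\label{eq:two}
q^e\le\gamma_e\theta^2\Bigl(F_e+\frac{2\delta_e}{\eta}\Bigr)\qquad\text{and}\qquad F_e\le\frac{\theta^2}{\gamma_e}\,q^e+\frac{2\delta_e}{\eta}.
\end{equation}
For internal $e$, let $B_e=V_e-V_{e_1}-V_{e_2}$. Lemma~\ref{lem:mean} gives $F_{e_1}+F_{e_2}=F_e+B_e$, and evaluating this at $\mu_e$ shows $B_e\ge0$. Apply the first inequality of~\eqref{eq:two} to $e_1$ and $e_2$, and then the second to $e$:
\begin{align*}
q^{e_1}+q^{e_2}&\le\frac{\gamma_e}{\theta^2}\Bigl(F_e+B_e+\frac2\eta(\delta_{e_1}+\delta_{e_2})\Bigr)\\
&\le q^e+\theta^{4D}\Bigl(B_e+\frac2\eta(\delta_{e_1}+\delta_{e_2}+\delta_e)\Bigr).
\end{align*}

Sum over the internal arcs pointing towards $c$, and then over $j$ and $c$. Arcs leaving leaves have $V_e=0$, so the terms $B_e$ telescope to $\sum_{j,c}V_{e(c)}=\OPT$. Each $\delta_e$ occurs at most twice. By the second condition of Lemma~\ref{lem:sample}, the sum of $\delta_e$ over all $e,j,c$ is at most $\eta^2$ times the corresponding sum of $V_e$.

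For fixed $j$ and $c$, the arcs pointing towards $c$ form at most $D$ levels. Since $B_e\ge0$, the values $V_e$ on each level sum to at most $V_{e(c)}$. So the sum of $V_e$ over all $e,j,c$ is at most $D\cdot\OPT$. Altogether the defect is at most
\[
\theta^{4D}(1+4\eta D)\OPT\le e^{8\eta D}\OPT=e^{\epsilon/2}\OPT\le(1+\epsilon)\OPT.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:qptas}}

Each arc has $n^{\Oh(kw\eta^{-2}\log^2N)}=2^{\Oh(kw\epsilon^{-2}\log^5N)}$ allowed summaries, and we list all of them. Let the \emph{state} of an edge be the pair of summaries of its two arcs. The defect is a sum, over the internal nodes, of terms that depend only on the states of the three incident edges. Root the tree at a leaf and compute bottom-up, for each edge and each of its states, the least total of the terms below it. This finds a choice of minimum defect in time polynomial in $N$ and in the number of states. Lemmas~\ref{lem:sound} and~\ref{lem:exists} turn it into a $(1+\epsilon)$-approximate solution.\qed

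\section{Classes Closed under Merging}\label{sec:classes}

Let $\mathcal{C}$ be a proper hereditary class, and fix a matrix with $b$ columns that it omits. No member of $\mathcal{C}$ displays all $2^b$ patterns on some $b$ columns, since deletions, duplications, and permutations would then produce the omitted matrix. Let $P$ be an instance with mask in $\mathcal{C}$.

\begin{lemma}\label{lem:star}
If $\mathcal{C}$ is closed under merging, then $\br(P)\le b$. If $\mathcal{C}$ is closed under overlap merging, then for each coordinate the points observing it have breadth at most $b$.
\end{lemma}

\begin{proof}
Suppose that points $x^0,\dots,x^b$ and coordinates $c_0,\dots,c_b$ form an identity, and in the second case that these points observe a common coordinate. By repeated merging we can append the OR of the row of $x^0$ with any subset of the other $b$ rows. This displays all patterns on $c_1,\dots,c_b$, a contradiction.
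\end{proof}

Now assume closure under overlap merging. Call $U\subseteq[d]$ \emph{connected} if it is the union of a nonempty sequence of domains in which each domain after the first meets an earlier one. Let $\partial U$ consist of the points that observe a coordinate in $U$ and a coordinate outside $U$.

\begin{lemma}\label{lem:boundary}
If $U$ is connected, a singleton, or $[d]$, then $\br(\partial U)\le b^2$.
\end{lemma}

\begin{proof}
Singletons are covered by Lemma~\ref{lem:star}, and $\partial[d]$ is empty. Let $U$ be connected. Take a minimal set $I\subseteq[d]-U$ meeting the domain of every point of $\partial U$. By minimality, for each $c\in I$ some point of $\partial U$ observes $c$ and nothing else in $I$. By overlap merging we can append the row with domain $U$, and then its OR with any subset of these points. This displays all patterns on $I$, so $|I|<b$. Lemma~\ref{lem:star} and Observation~\ref{obs:sub} give $\br(\partial U)\le|I|\,b$.
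\end{proof}

\begin{lemma}\label{lem:decomp}
A decomposition of width at most $b^2+b$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We first build a rooted binary tree of sets of coordinates, starting with $U=[d]$. If $|U|>1$, pick any $c\in U$. Consider the hypergraph on $U-\{c\}$ whose edges are the domains contained in $U-\{c\}$. Let $U_1,\dots,U_r$ be its components; each is connected or a singleton. Put $X_i=\{c\}\cup U_1\cup\dots\cup U_i$, so that $X_0=\{c\}$ and $X_r=U$. For $i\in[r]$, make $X_{i-1}$ and $U_i$ the children of $X_i$, and recurse on $U_i$.

A point of $\partial X_i$ lies in $\partial U$ or observes $c$, since otherwise its domain would lie within one component. By Lemmas~\ref{lem:star} and~\ref{lem:boundary}, every set $X$ of the tree has $\br(\partial X)\le b^2+b$.

Assign each point to a coordinate that it observes. Replace each leaf $\{c\}$ by any binary tree whose leaves are $c$ and the points assigned to $c$, and suppress the root. Consider the edge above a set $X$. A point on one side that observes a coordinate on the other side lies in $\partial X$, so both arcs have breadth at most $b^2+b$. Below an edge inside the tree replacing $\{c\}$, all points observe $c$ and there is at most one coordinate. So its arcs have breadth at most $b$.
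\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (i) follows from Lemma~\ref{lem:star} and Theorem~\ref{th:ptas}. Part (ii) follows from Lemma~\ref{lem:decomp} and Theorem~\ref{th:qptas}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both reductions start from the problem of deciding whether a graph $G$ on the vertex set $[\nu]$ has a clique of size $h\ge2$. This problem is $\mathrm{W}[1]$-hard with parameter $h$~\cite{DF95}, and under ETH it has no algorithm with running time $f(h)\nu^{o(h)}$ for any computable $f$~\cite{CHKX06}. We may assume that $G$ has an edge.

\subsection{Proof of Theorem~\ref{th:lower}(a)}

We pass through list coloring, with the $k=3h$ colors $a^-,a^0,a^+$ for $a\in[h]$. The following objects are to be colored.
\begin{itemize}
\item For $a\in[h]$ and $i\in[\nu]$, an object $\ell(a,i)$ with list $\{a^-,a^0\}$ and an object $r(a,i)$ with list $\{a^+,a^0\}$. We remove $a^0$ from the lists of $\ell(a,1)$ and $r(a,\nu)$.
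\item For $a<b$ in $[h]$ and equal or nonadjacent $u,v\in[\nu]$, an object $p(a,b,u,v)$ with list $\{a^-,a^+,b^-,b^+\}$.
\end{itemize}
Conflicting objects must get different colors. Conflicts are created by five rules, in which pairs are compared lexicographically:
\[
\begin{array}{ll}
\ell(a,i)\text{ and }r(a',i') &\text{if } i\le i'+1,\\
\ell(a',i)\text{ and }p(a,b,u,v) &\text{if }(a',-i)\le(a,-u),\\
r(a',i)\text{ and }p(a,b,u,v) &\text{if }(a',i)\le(a,u),\\
\ell(a',i)\text{ and }p(a,b,u,v) &\text{if }(a',i)\ge(b,v),\\
r(a',i)\text{ and }p(a,b,u,v) &\text{if }(a',-i)\ge(b,-v).
\end{array}
\]
Among the objects whose lists meet its own, $p(a,b,u,v)$ thus conflicts exactly with $\ell(a,i)$ for $i\ge u$, with $r(a,i)$ for $i\le u$, with $\ell(b,i)$ for $i\ge v$, and with $r(b,i)$ for $i\le v$.

Let $v_1,\dots,v_h$ be a clique. Color $\ell(a,i)$ with $a^-$ for $i\le v_a$ and $r(a,i)$ with $a^+$ for $i\ge v_a$. Give the other objects $\ell(a,i)$ and $r(a,i)$ the color $a^0$; no two of these conflict. Every $p(a,b,u,v)$ has $(u,v)\neq(v_a,v_b)$. It can take $a^-$ if $u>v_a$, $a^+$ if $u<v_a$, $b^-$ if $v>v_b$, and $b^+$ if $v<v_b$.

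Conversely, given a coloring, let $v_a$ be the largest $i$ such that $\ell(a,i)$ has color $a^-$. Then $r(a,v_a)$ has color $a^+$. This follows from its list if $v_a=\nu$, and from its conflict with $\ell(a,v_a+1)$ otherwise. An object $p(a,b,v_a,v_b)$ would have no available color, so none exists, and $v_1,\dots,v_h$ is a clique.

We now turn the objects into points. The optimum is zero exactly when the points can be split into $k$ sets such that no two points of a set \emph{disagree}, that is, have different values at a common coordinate.

Create one coordinate and one anchor point for each color. The anchor has $1$ at its own color and $0$ at the other colors. An object misses the colors of its list and has $0$ at the others. The anchors pairwise disagree, and an object agrees precisely with the anchors of its list. This block of coordinates has breadth at most $5$.

Each of the five rules has the form ``$x\in X$ conflicts with $y\in Y$ if $f(x)\le f(y)$'', for disjoint sets $X,Y$ and a map $f$ to a linear order. Give the rule a block with one coordinate for each value of $f$. Let $x\in X$ have $0$ at all coordinates that are at least $f(x)$, and let $y\in Y$ have $1$ at all coordinates that are at most $f(y)$. All other entries of the block are missing. The disagreements in this block are exactly the conflicts of the rule. Its rows form two chains, so it has breadth at most $2$.

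The instance has polynomial size, breadth at most $15$, and $k=3h$. Its optimum is zero if and only if $G$ has a clique of size $h$.\qed

\subsection{Proof of Theorem~\ref{th:lower}(b)}

The idea is that a single chain of nested domains, which has breadth one across every cut, can carry many almost independent comparisons. It suffices that the numbers of points involved in them decrease geometrically.

\paragraph{Gadgets and channels.}
For each $a\in[h]$ there is a \emph{vertex gadget}, whose \emph{options} are the vertices of $G$. For each pair $a<b$ there is an \emph{edge gadget}, whose options are the ordered pairs of adjacent vertices. Repeat options so that every gadget has an odd number of them, at least three.

A \emph{channel} joins a vertex gadget to an edge gadget and gives a \emph{key} to each option of the two. The edge gadget of $a<b$ has four channels. The first joins it to gadget $a$, and gives the key $u$ to a vertex $u$ and to a pair $(u,v)$. The second joins it to gadget $b$, and gives the key $v$ to a vertex $v$ and to a pair $(u,v)$. The other two are copies of these with all keys negated. Number the channels $1,\dots,M$, where $M=2h(h-1)$.

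A selection of one option from each gadget is \emph{valid} if, in every channel, the key of the vertex option is at most the key of the edge option. The negated copies force equality. So a valid selection exists if and only if $G$ has a clique of size $h$.

\paragraph{The instance.}
Let $\lambda\ge2$ be an integer. To \emph{separate} two points means to add a coordinate observed only by them, with values $0$ and $\lambda^M$.

Take three pairwise separated anchors $o_0,o_1,o_2$. Make each option a point, arrange the options of each gadget in a cycle, and separate consecutive ones. For each channel $s$ and each option of its two gadgets, add $\lambda^{2(M-s)}$ points, the \emph{followers} of this option in $s$. Separate every follower from its option. Also separate the followers of vertex options from $o_2$, and the followers of edge options from $o_1$.

For each channel $s$ and each option $\tau$ of its edge gadget, add a \emph{channel coordinate} $(s,\tau)$. The followers of $\tau$ in $s$ have the value $\lambda^s$ there. The followers in $s$ of a vertex option $\sigma$ have the value $0$ at every $(s',\tau)$ with $s'<s$, and at every $(s,\tau)$ such that the key of $\tau$ in $s$ is smaller than that of $\sigma$. All other entries are missing. We have $\nu\le n=\Oh(M\nu^2\lambda^{2M})$ and $d=\Oh(n)$.

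\begin{lemma}\label{lem:gap}
If there is a valid selection, then $\OPT\le2M\lambda^{2M-2}$. Otherwise $\OPT\ge\lambda^{2M}/2$.
\end{lemma}

\begin{proof}
Take a valid selection and put $o_i$ in cluster $i$. Put the selected vertex options in cluster $1$ and the selected edge options in cluster $2$. Let the rest of each cycle alternate between the other two clusters. Put the followers of selected options in cluster $0$, the other followers of vertex options in cluster $1$, and the other followers of edge options in cluster $2$. Separated points are in different clusters, so the separating coordinates cost nothing.

At $(s,\tau)$, give center $1$ the value $0$ and center $2$ the value $\lambda^s$. Give center $0$ the value $\lambda^s$ if $\tau$ is selected, and $0$ otherwise. Only coordinates with $\tau$ selected have a cost. By validity, it is paid only by followers of selected vertex options in channels $s'>s$. So it is at most $\lambda^{2s}\sum_{s'>s}\lambda^{2(M-s')}\le2\lambda^{2M-2}$ for each of the $M$ channels.

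Conversely, take a clustering of cost less than $\lambda^{2M}/2$. Separated points are in different clusters, so we may assume that $o_i$ is in cluster $i$, and every odd cycle meets all three clusters. Select an option in cluster $1$ from each vertex gadget and an option in cluster $2$ from each edge gadget. All their followers are in cluster $0$. If the selection violated channel $s$, with edge option $\tau$, then at $(s,\tau)$ cluster $0$ would contain $\lambda^{2(M-s)}$ zeros and as many values $\lambda^s$. These alone cost at least $\lambda^{2M}/2$. So the selection is valid.
\end{proof}

\begin{lemma}
The instance has a decomposition of width at most $12$, computable in polynomial time.
\end{lemma}

\begin{proof}
We give a linear order. List the anchors, and then the gadgets one by one, with the options of each in cyclic order. After each option list its channel coordinates, of which there are at most four, and then its followers. Insert each separating coordinate directly after the later of its two points.

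Cut the order into a prefix and a suffix. The sets of channel coordinates observed by followers of vertex options form a chain, so these entries have breadth at most $1$. Every other observed entry across the cut lies in the row or column of one of the following: the three anchors, the last point of the prefix, the last two options of the prefix, the channel coordinates of the last of these options, and the first option of its gadget. These are at most $3+1+2+4+1=11$ rows and columns, each of breadth at most $1$. Apply Observation~\ref{obs:sub}.
\end{proof}

By Lemma~\ref{lem:gap}, an algorithm with ratio less than $\lambda^2/(4M)$ decides whether $G$ has a clique of size $h$. It remains to choose $\lambda$.

For the first statement take $\lambda=\lceil\nu^{1/(2M)}\rceil$, so that $\lambda^{2M}\le4^M\nu$. If $\nu$ exceeds a suitable computable function of $h$, then $n\le\nu^4$, $\varphi(\nu)\ge8M$, and $\lambda>4M$. In this case $n^{1/\varphi(n)}\le\nu^{1/(2M)}\le\lambda<\lambda^2/(4M)$. Smaller graphs are solved by brute force. A polynomial time algorithm with ratio $n^{1/\varphi(n)}$ would therefore make the clique problem fixed-parameter tractable.

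For the second statement, recall that under ETH there is no $2^{o(t)}$ time algorithm for $3$-coloring a graph with $t$ vertices~\cite{IPZ01}. Split the vertices into $h=\lceil t^{1/3}\rceil$ groups of nearly equal size. Let the vertices of $G$ be the proper colorings of single groups, and join compatible colorings of different groups. Then $\nu=2^{\Oh(t^{2/3})}$, and the cliques of size $h$ are the $3$-colorings. Against a constant ratio, $\lambda=\Oh(\sqrt M)$ suffices, so $\log(n+d)=\Oh(t^{2/3}\log t)$. For $\beta<3/2$, the time $2^{\Oh(\log^\beta(n+d))}$ is $2^{o(t)}$.\qed

\section{Concluding Remarks}

We showed that incomplete data can be clustered almost optimally however many entries are missing, provided that the mask has small breadth or a decomposition of small width. Among hereditary classes closed under merging or overlap merging, this covers every class except the class of all masks. Several questions remain.

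The instances of Theorem~\ref{th:lower}(b) contain sets of points of unbounded breadth that share a coordinate. By Lemma~\ref{lem:star}, they lie in no proper hereditary class closed under overlap merging. Our results therefore do not decide whether part (ii) of Theorem~\ref{th:main} can be improved to a PTAS.

The algorithm of Theorem~\ref{th:qptas} uses that the $k$-means cost is a sum over coordinates, and we have not extended it to $k$-median. Its running time has $\log^5(n+d)$ in the exponent, while our lower bound excludes only powers below $3/2$. What is the right power?

Finally, by Theorem~\ref{th:lower}(a), the exponent in Theorem~\ref{th:ptas} has the right dependence on $k$ up to a logarithmic factor. Can it be made independent of $\epsilon$?

\end{document}
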